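\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{Slope functions, local fields and totally disconnected subplanes}
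\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact connected projective planes of dimensions $8$ and $16$ that contain a closed subplane homeomorphic to a Cantor set. The subplane can be the Desarguesian plane over the $2$-adic numbers, or over any local field with residue field $\F_2$. Thus the connectedness of closed subplanes, which is known in dimensions $2$ and $4$, fails in both remaining dimensions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

A \emph{topological projective plane} is a projective plane whose sets of points and lines carry Hausdorff topologies for which joining and intersecting are continuous. We call the plane compact, connected or $d$-dimensional if its point space has this property. The classical compact connected planes are those over $\R$, $\mathbb{C}$, the quaternions $\mathbb{H}$ and the octonions $\mathbb{O}$. There are many others, but L\"owen proved that the only possible finite dimensions are $2$, $4$, $8$ and $16$~\cite{Loewen}. Our general reference is~\cite{CPP}.

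A subplane is \emph{closed} if its point set is closed. In a compact connected plane of dimension $2$ or $4$, every closed subplane is again connected~\cite[32.7 and 55.4]{CPP}. Whether this remains true in dimensions $8$ and $16$ has, to our knowledge, been left open in the literature. The question arises in the study of automorphism groups. The elements fixed by the stabilizer of a quadrangle form a closed subplane, and the known bounds on the dimension of the stabilizer are better when this subplane is connected; see~\cite{Boedi} and~\cite[2.6]{Salzmann17}. Salzmann's survey records connectedness as unknown even for subplanes of this special kind~\cite[1.5]{Salzmann14}.

Our main result answers the question about closed subplanes in the negative. By a \emph{local field} we mean a non-discrete, locally compact, totally disconnected commutative field. The Desarguesian plane $P_2K$ over a local field $K$ is a compact plane whose point space is a Cantor set.

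\begin{theorem}\label{thm:Main}
Let $K$ be a local field with residue field $\F_2$, and let $d\in\{8,16\}$. There is a compact connected projective plane of dimension $d$ with a closed subplane that is isomorphic to $P_2K$ as a topological plane.
\end{theorem}

The theorem applies to $\Q_2$, to its finite totally ramified extensions, and to $\F_2((t))$. Combined with the results quoted above, it determines the dimensions in which such subplanes occur.

\begin{corollary}\label{cor:Dimensions}
Let $d$ be finite. There is a compact connected plane of dimension $d$ with an infinite, totally disconnected, closed subplane if and only if $d\in\{8,16\}$.
\end{corollary}

Theorem~\ref{thm:Main} is deduced from the following statement about coordinates. The definition of a ternary field is recalled in Section~\ref{sub:Ternary}.

\begin{theorem}\label{thm:Ternary}
Let $K$ be a local field with residue field $\F_2$, and let $\ell\in\{4,8\}$. There are a ternary field $(\R^\ell,\tau)$ with $\tau$ continuous, and a closed topological embedding $\iota\colon K\to\R^\ell$ preserving $0$ and $1$, such that
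\[ \tau\big(\iota(s),\iota(x),\iota(t)\big)=\iota(sx+t) \]
for all $s,x,t\in K$.
\end{theorem}

For $K=\Q_2$, we obtain a locally compact connected ternary field in which the elements $1,\ 1+1,\ 1+1+1,\dots$ are distinct and have a Cantor set as their closure. Since $\Q$ is dense in $\Q_2$, the subplane $P_2\Q_2$ is the closed subplane generated by a single quadrangle. It has neither connected nor finite subplanes. For $K=\F_2((t))$, on the other hand, the subplane contains the Fano plane.

\begin{remark}
We do not claim that our subplanes are fixed subplanes of groups of automorphisms, so the special case recorded in~\cite[1.5]{Salzmann14} is not decided here. Theorem~\ref{thm:Main} shows that a positive answer has to use the group action. We also leave open the case of larger residue fields.
\end{remark}

\begin{remark}
Two classical devices enter the construction. The first is to twist a multiplication by a rotation that depends on the norm of one factor, as in Kalscheuer's nearfields~\cite{Kalscheuer}. The second is to replace a family of lines by another family joining the same pairs of points, as in Andr\'e's planes~\cite{Andre}. That a modified finite plane can contain a subplane of a different characteristic was observed by Neumann~\cite{Neumann}. In the opposite direction, Ruberman--Starkston~\cite{RubermanStarkston} and Aceto--Golla~\cite{AcetoGolla} used signatures of branched covers to show that finite projective planes cannot be realized by locally flat spheres in $\mathbb{C}P^2$.
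\end{remark}

\medbreak
The paper is organized in four further sections. Section~\ref{sec:Prelim} reduces both theorems to the construction of a function assigning a slope to each pair of points. Section~\ref{sec:Matrices} builds a self-similar family of matrices out of three similar triangles. In Section~\ref{sec:Subtraction}, we use this family to realize the lines of $K^2$ of slopes $0$, $1$ and $\infty$. Section~\ref{sec:Proof} realizes all the other slopes, one digit at a time.

\section{Ternary fields and slope functions}\label{sec:Prelim}

Section~\ref{sub:Ternary} fixes notation and derives Theorem~\ref{thm:Main} from Theorem~\ref{thm:Ternary}. Section~\ref{sub:Slope} introduces slope functions and explains how they give rise to ternary fields.

\subsection{Ternary fields}\label{sub:Ternary}
We collect our conventions and recall the one result on topological planes that the proof requires.
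\medbreak
Let $\A$ be $\mathbb{H}$ or $\mathbb{O}$, let $\ell$ be its real dimension, and let $\hA=\A\cup\{\infty\}$ be the $\ell$-sphere. We use the identities $|ab|=|a||b|$ and $(ab)b^{-1}=a=b^{-1}(ba)$, but not associativity. We write $\End(\A)$ for the space of real linear maps of $\A$ with the operator norm, $L_a\in\End(\A)$ for left multiplication by $a$, and $B(a,r)$ for a closed ball. By invariance of domain, a continuous injection $\A\to\A$ that is proper or surjective is a homeomorphism, and every continuous injection $\hA\to\hA$ is surjective.

A \emph{ternary field} is a set $H$ with elements $0\neq1$ and a map $\tau\colon H^3\to H$ subject to two conditions. First,
\[ \tau(0,x,t)=\tau(s,0,t)=t,\qquad \tau(1,x,0)=x,\qquad \tau(s,1,0)=s. \]
Second, the graphs of the maps $x\mapsto\tau(s,x,t)$ and the verticals $\{x\}\times H$ are the lines of an affine plane on $H^2$, in which two graphs are parallel exactly when they have the same $s$.

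\begin{theorem}[{\cite[43.6]{CPP}}]\label{thm:Coordinates}
If $(\R^\ell,\tau)$ is a ternary field and $\tau$ is continuous, then the projective completion of its affine plane is a compact connected plane. The affine points form an open subset carrying the usual topology of $\R^{2\ell}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main} from Theorem~\ref{thm:Ternary}]
Set $\ell=d/2$ and let $\cP$ be the plane provided by Theorems~\ref{thm:Ternary} and~\ref{thm:Coordinates}. The map $\iota\times\iota$ extends to an isomorphism $j$ of $P_2K$ onto a subplane of $\cP$, and $j$ is continuous on $K^2$.

Given any point $p$ of $P_2K$, choose points $c_1,c_2$ that form a triangle with $p$. Choose a line $\Lambda$ that misses $c_1,c_2$ and meets both lines $c_ip$ in affine points. For $q$ near $p$, the points $q_i=c_iq\cap\Lambda$ are affine and depend continuously on $q$. As $j(q)$ is the intersection of the two lines $j(c_i)j(q_i)$, the map $j$ is continuous at $p$. Taking joins shows that it is also continuous on lines. Since $P_2K$ is compact, $j$ is a closed embedding.
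\end{proof}

\subsection{Slope functions}\label{sub:Slope}
An affine plane is determined by the directions of the lines joining its pairs of points. We give conditions under which this description leads to a continuous ternary operation.
\medbreak
Fix $\eps\in(0,1)$, and let $\Conf$ be the space of ordered pairs of distinct points of $\A^2$. When a pair $(p,q)$ is understood, we write $\Delta f=f(p)-f(q)$ for a function $f$ on $\A^2$. This applies in particular to the coordinates $x$ and $y$.

\begin{definition}\label{def:Slope}
A \emph{slope function} is a continuous map $S\colon\Conf\to\hA$ such that:
\begin{enumerate}
\item[(S1)] for each $s\in\hA$, the relation ``$p=q$ or $S(p,q)=s$'' is an equivalence relation;
\item[(S2)] $S(p,q)=\infty$ if and only if $\Delta x=0$;
\item[(S3)] $S(\eps p,\eps q)=S(p,q)$.
\end{enumerate}
The equivalence classes in (S1) are the \emph{lines of slope $s$}.
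\end{definition}

\begin{example}
The \emph{classical} slope function is $S_0=(\Delta x)^{-1}\Delta y$. Its lines of slope $s\in\A$ are the level sets of $y-xs$.
\end{example}

For a map $\iota\colon K\to\A$ and $P=(\xi,\eta)\in K^2$, we abbreviate $(\iota(\xi),\iota(\eta))$ by $\iota P$.

\begin{proposition}\label{prop:Criterion}
Let $S$ be a slope function with
\begin{equation}\label{eq:Comparable}
\eps|S_0|\leq|S|\leq\eps^{-1}|S_0|.
\end{equation}
Let $K$ be a field and let $\iota\colon K\to\A$ be an injection preserving $0$ and $1$. Suppose that $S(\iota P,\iota Q)=\iota(\kappa)$ whenever $P\neq Q$ lie on a line of $K^2$ of slope $\kappa\in K$. Then there is a ternary field $(\A,\tau)$ with $\tau$ continuous and $\tau(\iota(s),\iota(x),\iota(t))=\iota(sx+t)$.
\end{proposition}

\begin{proof}
Fix a point $p$ and a vertical $\{x\}\times\A$ not containing $p$. The map $y\mapsto S(p,(x,y))$ from $\A$ to $\A$ is injective by (S1) and (S2), and proper by~\eqref{eq:Comparable}. It is therefore bijective. It follows that the line of slope $s\in\A$ through $(0,t)$ is the graph of a map $x\mapsto T(s,x,t)$.

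By~\eqref{eq:Comparable}, we have $|T(s,x,t)-t|\leq\eps^{-1}|s||x|$. Hence $T$ is locally bounded, and continuous where $x=0$. Suppose that $(s_k,x_k,t_k)\to(s,x,t)$ with $x\neq0$. Every accumulation point $y$ of $T(s_k,x_k,t_k)$ satisfies $S((0,t),(x,y))=s$, so it equals $T(s,x,t)$. Thus $T$ is continuous.

\begin{claim}
Lines of different slopes meet.
\end{claim}
This is clear if one of the lines is vertical. Let $\Lambda$ be a line of slope $s\in\A$, given as the graph of $f$, and let $q\notin\Lambda$. Define $h\colon\hA\to\hA$ by $h(x)=S(q,(x,f(x)))$ and $h(\infty)=s$. By (S1), the map $h$ is injective.

To see that $h$ is continuous at $\infty$, let $x_k\to\infty$ and pick integers $n_k$ with $\eps<\eps^{n_k}|x_k|\leq1$. The points $p_k=\eps^{n_k}(x_k,f(x_k))$ are bounded, so after passing to a subsequence they converge to some $p\neq0$. Since $n_k\to\infty$, condition (S3) gives
\[ h(x_k)=S(\eps^{n_k}q,p_k)\to S(0,p)\quad\text{and}\quad s=S\big(\eps^{n_k}(0,f(0)),p_k\big)\to S(0,p). \]
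So $h$ is continuous, and hence surjective. Every line through $q$ of slope different from $s$ therefore meets $\Lambda$, which proves the claim.

Two points lie on exactly one line, and the lines of a given slope partition $\A^2$. By the claim, the lines form an affine plane whose parallel classes are indexed by the slopes. By~\eqref{eq:Comparable}, the lines of slope $0$ are the sets $\A\times\{y\}$. Consequently $\alpha(x)=T(1,x,0)$ and $\beta(s)=T(s,1,0)$ are continuous bijections of $\A$, and thus homeomorphisms.

The hypothesis on $\iota$ says that $T(\iota(s),\iota(x),\iota(t))=\iota(sx+t)$. In particular, $\alpha$ and $\beta$ fix $\iota(K)$ pointwise. The map $\tau(s,x,t)=T(\beta^{-1}(s),\alpha^{-1}(x),t)$ has all the required properties.
\end{proof}

\section{A self-similar family of matrices}\label{sec:Matrices}

In Section~\ref{sub:Triangles}, we find a configuration of similarities that encodes addition in $\F_2$. Section~\ref{sub:Models} extends it to two compactly supported deformations of the multiplication of $\A$, one for each value of a carry digit. Section~\ref{sub:Nesting} places copies of these deformations at every scale.

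\subsection{Three similar triangles}\label{sub:Triangles}
The next lemma is the step that has no analogue over $\R$ or $\mathbb{C}$.
\medbreak

\begin{lemma}\label{lem:Triangles}
There are affinely independent points $z_1,z_2,z_3\in\A$, nonzero elements $d_1,d_2,d_3\in\A$ with $d_2=1$, and orientation-preserving similarities $f_1,f_2,f_3$ of $\A$ with pairwise distinct ratios, such that
\[ f_j(z_j)=0\qquad\text{and}\qquad f_j(z_i)=d_i\quad\text{for } i\neq j. \]
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be the vertices of an acute triangle with three different side lengths. Denote by $\varphi_j$ the angle at $z_j$ and by $l_j$ the length of the opposite side, and scale the triangle so that $l_2=1$. Throughout the proof, $\{i,j,k\}=\{1,2,3\}$.

Consider the symmetric matrix with diagonal entries $1$ and $(i,k)$-entry $\cos\varphi_j$. Since the angles add up to $\pi$, we have $\sum\cos^2\varphi_j+2\prod\cos\varphi_j=1$. The determinant of the matrix is therefore $4\prod\cos\varphi_j>0$. The smaller principal minors are positive too, so the matrix is positive definite. As $\ell\geq3$, there are unit vectors $e_1,e_2,e_3\in\A$ with $e_2=1$ such that $e_i$ and $e_k$ enclose the angle $\varphi_j$.

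Set $d_i=e_i/l_i$. Then
\[ \frac{|d_i|}{|z_i-z_j|}=\frac{1}{l_il_k}=\frac{|d_k|}{|z_k-z_j|}. \]
Hence the triangles $(z_j,z_i,z_k)$ and $(0,d_i,d_k)$ are similar, with ratio $l_j/(l_1l_2l_3)$. These three ratios are distinct. Using $\ell\geq3$ again, a similarity between two triangles extends to an orientation-preserving similarity of $\A$.
\end{proof}

We fix these data and write $f_j(z)=r_je^{X_j}z+b_j$, where $r_j>0$ and $X_j\in\End(\A)$ is skew-symmetric.

\subsection{Models}\label{sub:Models}
We interpolate between the linear parts of the $f_j$ and the left multiplications of $\A$.
\medbreak
For $c\in\{0,1\}$, let $\Omega_c$ be the set of the four triples $\omega\in\{0,1\}^3$ satisfying $\omega_1+\omega_2+\omega_3\equiv c \pmod 2$.

\begin{definition}\label{def:Model}
A \emph{model of parity $c$} consists of points $(a_\omega,b_\omega)\in\A^2$ for $\omega\in\Omega_c$, with the $a_\omega$ distinct, and a smooth compactly supported map
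\[ [0,1]\times\A\to\End(\A),\qquad(\lambda,a)\mapsto E_c^\lambda(a). \]
Setting $G_c^\lambda(a)=L_a+E_c^\lambda(a)$, we require that:
\begin{enumerate}
\item[(M1)] $E_c^0=0$, and for some $\rho>0$ every $E_c^\lambda$ is constant on each ball $B(a_\omega,\rho)$;
\item[(M2)] $a\mapsto G_c^\lambda(a)v$ is a local diffeomorphism for all $\lambda$ and all unit vectors $v$;
\item[(M3)] $b_\omega+G_c^1(a_\omega)z_i=\omega_id_i$ for all $\omega\in\Omega_c$ and $i=1,2,3$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Models}
Models of both parities exist. The model of parity $0$ can be chosen so that $a_{000}=b_{000}=0$ and $E_0^\lambda(0)=0$ for all $\lambda$.
\end{lemma}

\begin{proof}
Let $O\colon[0,\infty)\to SO(\A)$ be smooth and constant near $0$, and let $v$ be a unit vector. The map
\begin{equation}\label{eq:Twist}
a\mapsto a\cdot\big(O(|a|)v\big)
\end{equation}
preserves norms and has the smooth inverse $w\mapsto w\cdot(O(|w|)v)^{-1}$. It is thus a diffeomorphism of $\A$.

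Choose $\delta>0$ so that the intervals $[r_j-2\delta,r_j+2\delta]$ are disjoint and contained in $(0,\infty)$. Let $X(r)$ be a smooth family of skew-symmetric maps, supported in these intervals, with $X(r)=X_j$ for $|r-r_j|\leq\delta$. Let $\gamma$ be a smooth function that equals $0$ on $[0,\delta/3]$ and $1$ on $[2\delta/3,\infty)$. Define
\[ G_0^\lambda(a)=
\begin{cases}
r_je^{\lambda X_j}+L_{a-r_j}\,e^{\lambda\gamma(|a-r_j|)X_j} & \text{if } |a-r_j|\leq\delta\text{ for some } j,\\
L_a\,e^{\lambda X(|a|)} & \text{otherwise.}
\end{cases} \]
The two formulas agree where $2\delta/3\leq|a-r_j|\leq\delta$, so this is a smooth family. The difference $E_0^\lambda(a)=G_0^\lambda(a)-L_a$ vanishes if $\lambda=0$, and also if $|a|$ is small or large. It equals $r_j(e^{\lambda X_j}-1)$ on $B(r_j,\delta/3)$. Up to translations, $a\mapsto G_0^\lambda(a)v$ is locally of the form~\eqref{eq:Twist}, which gives (M2). Set $a_{000}=b_{000}=0$. If $\omega\in\Omega_0$ has its only zero in position $j$, set $(a_\omega,b_\omega)=(r_j,b_j)$. Now (M1) holds, and (M3) is Lemma~\ref{lem:Triangles}.

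We turn to parity $1$. Pick an affine map $z\mapsto w+Wz$ sending each $z_i$ to $d_i$. For $\omega\in\Omega_1$, write $\bar\omega=(1,1,1)-\omega\in\Omega_0$. Define
\[ a_\omega=-a_{\bar\omega},\qquad b_\omega=w-b_{\bar\omega},\qquad E_1^\lambda(a)=\lambda\chi(a)W-E_0^\lambda(-a), \]
where $\chi$ is a smooth compactly supported real function that equals $1$ near the four points $a_\omega$. Then (M1) holds, and $G_1^\lambda(a)=\lambda\chi(a)W-G_0^\lambda(-a)$. Hence
\[ b_\omega+G_1^1(a_\omega)z_i=d_i-\bar\omega_id_i=\omega_id_i. \]
By compactness, the derivatives of the maps $a\mapsto G_0^\lambda(a)v$ have uniformly bounded inverses. So (M2) holds once the gradient of $\chi$ is small enough, which we arrange by giving $\chi$ a large support.
\end{proof}

We fix the two models, so that $a_\omega$ and $b_\omega$ are defined for all $\omega\in\{0,1\}^3$. We also fix constants $\rho$, $R_0$ and $C_0$ with the following properties, for both parities. The four balls $B(a_\omega,\rho)$ of (M1) are disjoint. These balls and the supports of the $E_c^\lambda$ lie in $B(0,R_0)$. Finally, for unit vectors $v$, the derivative of $a\mapsto G_c^\lambda(a)v$, its inverse, and its partial derivative with respect to $\lambda$ all have norm at most $C_0$.

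\subsection{Nesting the models}\label{sub:Nesting}
We insert a rescaled model for each ball of $K^2$. The resulting estimates will not depend on the scaling factor $\eps$.
\medbreak
From now on, $K$ is a local field with residue field $\F_2$, valuation ring $\cO$ and uniformizer $\varpi$. We assume that $\eps<\min\{1/3,\rho/R_0\}$. Each $\xi\in K$ has a unique expansion $\sum_n\xi_n\varpi^n$ with digits $\xi_n\in\{0,1\}$ that vanish for $n\ll0$. Define
\[ \iota\colon K\to\R\subset\A,\qquad\iota(\xi)=\sum_n\xi_n\eps^n. \]
Then $\iota(\varpi\xi)=\eps\iota(\xi)$. If $\xi-\xi'$ has valuation $n$, then the two expansions first differ in position $n$, so
\begin{equation}\label{eq:Iota}
\tfrac12\eps^n\leq|\iota(\xi)-\iota(\xi')|\leq2\eps^n.
\end{equation}
In particular, $\iota$ is a closed topological embedding. It preserves $0$ and $1$.

\begin{definition}\label{def:Regular}
A family of maps $\Gamma^\lambda\colon\A\to\End(\A)$, with $\lambda\in[0,1]$, is a \emph{$C$-regular path} if $\Gamma^\lambda(\eps a)=\eps\Gamma^\lambda(a)$ and if, for all $a,a'$, the differences $D^\lambda=\Gamma^\lambda(a)-\Gamma^\lambda(a')$ satisfy
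\[ C^{-1}|a-a'||v|\leq|D^\lambda v|\leq C|a-a'||v|,\qquad\|D^\lambda-D^{\lambda'}\|\leq C|\lambda-\lambda'||a-a'|. \]
\end{definition}

A regular path has $\Gamma^\lambda(0)=0$, and so it is jointly continuous in $\lambda$ and $a$.

\begin{proposition}\label{prop:Nested}
There is a $C_0$-regular path $G^\lambda$ with $G^0(a)=L_a$ that has the following property. For each $P=(\xi,\eta)\in K^2$, there is a point $(a,b)\in\A^2$ with
\begin{equation}\label{eq:Values}
\begin{split}
b+G^1(a)z_1&=\iota(\eta)\,d_1,\\
b+G^1(a)z_2&=\iota(\xi)\,d_2,\\
b+G^1(a)z_3&=\iota(\eta-\xi)\,d_3.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $P=(\xi,\eta)$, consider the triple of digits $\omega(P,n)=(\eta_n,\xi_n,(\eta-\xi)_n)$. A \emph{box of level $n$} is a coset $U$ of $\varpi^n\cO^2$ in $K^2$. Adding $\varpi^n(\xi',\eta')\in\varpi^n\cO^2$ to $P$ does not change $\omega(P,k)$ for $k<n$. Modulo $2$, it changes $\omega(P,n)$ by the residue of $(\eta',\xi',\eta'-\xi')$. Hence the parity $c(U)$ of $\omega(P,n)$ is the same for all $P\in U$. Moreover, $P\mapsto\omega(P,n)$ induces a bijection from the four boxes of level $n+1$ in $U$ to $\Omega_{c(U)}$.

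For a box $U$ of level $n$ and any $P\in U$, define
\[ a_U=\sum_{k<n}\eps^ka_{\omega(P,k)},\qquad E_U^\lambda(a)=\eps^nE^\lambda_{c(U)}\big(\eps^{-n}(a-a_U)\big). \]
The sum is finite because $a_{000}=0$. The map $E_U^\lambda$ is supported in $B_U=B(a_U,R_0\eps^n)$.

Let $U'\subset U$ be the box of level $n+1$ corresponding to $\omega$, so that $a_{U'}=a_U+\eps^na_\omega$. As $\eps R_0<\rho$, the ball $B_{U'}$ lies in the interior of $B(a_{U'},\rho\eps^n)$. The four balls of the latter kind are disjoint and lie in $B_U$. Since any two boxes lie in a common box, we obtain two facts:
\begin{enumerate}
\item[(a)] disjoint boxes $U$ have disjoint balls $B_U$;
\item[(b)] if $U'\subsetneq U$, then $B_{U'}\subset B_U$ and $E_U^\lambda$ is constant near $B_{U'}$.
\end{enumerate}

We now define
\[ G^\lambda(a)=L_a+\sum_UE_U^\lambda(a), \]
where $U$ runs over the boxes of all levels $n\in\Z$. By (a), at most one box of each level $n$ contributes at a given point, and its contribution is $O(\eps^n)$. If $|a|\leq\rho\eps^n$, then that box is $\varpi^n\cO^2$, and its contribution is zero because $E_0^\lambda$ vanishes on $B(0,\rho)$. Thus the sum converges locally uniformly. Furthermore, its truncation $G_{\leq N}^\lambda$ to the levels $n\leq N$ is a locally finite sum, and hence smooth. Clearly $G^0(a)=L_a$. The bijection $U\mapsto\varpi U$ shows that $G^\lambda(\eps a)=\eps G^\lambda(a)$.

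By (a) and (b), at each point at most one of the terms $E_U^\lambda$ has nonzero derivative in $a$. For a unit vector $v$, the derivative of $a\mapsto G_{\leq N}^\lambda(a)v$ at any point is therefore a derivative of $a\mapsto G_c^\lambda(a)v$, for a parity $c$ and at a point that do not depend on $\lambda$. In particular, it obeys the three bounds defining $C_0$. By Hadamard's theorem~\cite{Hadamard}, a smooth self-map of $\R^\ell$ whose derivatives have uniformly bounded inverses is a diffeomorphism. Integrating the bounds along segments, for this map and for its inverse, gives the inequalities of Definition~\ref{def:Regular} for $G_{\leq N}^\lambda$ with $C=C_0$. They persist in the limit $N\to\infty$.

Finally, fix $P$, abbreviate $\omega(P,n)$ by $\omega(n)$, and let $c_n$ be its parity. Set
\[ a=\sum_n\eps^na_{\omega(n)},\qquad b=\sum_n\eps^nb_{\omega(n)}. \]
The point $a$ lies in $B_U$ for every box $U$ containing $P$. Hence the contribution of level $n$ to $G^1(a)$ is $\eps^nE^1_{c_n}(a_{\omega(n)})$. Using (M3), we get
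\[ b+G^1(a)z_i=\sum_n\eps^n\big(b_{\omega(n)}+G^1_{c_n}(a_{\omega(n)})z_i\big)=\sum_n\eps^n\omega(n)_i\,d_i, \]
which is~\eqref{eq:Values}.
\end{proof}

\section{Realizing subtraction}\label{sec:Subtraction}

The goal of this section is a slope function whose lines of slopes $0$, $1$ and $\infty$ extend those of $K^2$. To iterate the construction, we need an exact description of all lines whose slopes are close to these three values. Section~\ref{sub:Directions} constructs the lines, and Section~\ref{sub:Labels} labels their directions by slopes.

\begin{proposition}\label{prop:Subtraction}
There are constants $C\geq2$ and $R\geq2C$ such that for every $\eps<\min\{1/3,\rho/R_0\}$ there exist a slope function $S_1$ and a homeomorphism $\Psi(x,y)=(x,\psi(x,y))$ of $\A^2$ with the following properties:
\begin{enumerate}
\item if $|s|\leq1/R$ or $|s|\geq R$, then the $S_1$-lines of slope $s$ are the classical ones;
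\item if $|\sigma|\leq1/R$, then the $S_1$-lines of slope $1+\sigma$ are the preimages under $\Psi$ of the classical lines of slope $\sigma$;
\item $\psi(\eps p)=\eps\psi(p)$, and $|\Delta\psi|\geq C^{-1}|\Delta y|-|\Delta x|$ for every pair of points;
\item $\psi(\iota(\xi),\iota(\eta))=\iota(\eta-\xi)$ for all $\xi,\eta\in K$.
\end{enumerate}
\end{proposition}

\subsection{The lines}\label{sub:Directions}
Write $G=G^1$. We start from the level sets of the maps $(a,b)\mapsto b+G(a)z$, and we modify them for $z$ close to $z_1,z_2,z_3$.
\medbreak
Define three functions of $(a,b)\in\A^2$ by
\[ y=(b+G(a)z_1)d_1^{-1},\qquad x=b+G(a)z_2,\qquad w=(b+G(a)z_3)d_3^{-1}. \]
They satisfy
\begin{equation}\label{eq:Differences}
G(a)(z_2-z_1)=x-yd_1,\qquad G(a)(z_2-z_3)=x-wd_3.
\end{equation}
For $u\neq0$, the map $a\mapsto G(a)u$ is a bi-Lipschitz homeomorphism of $\A$. Hence $(a,b)\mapsto(a,x)$ is a bi-Lipschitz homeomorphism of $\A^2$. By~\eqref{eq:Differences}, so are $(a,b)\mapsto(x,y)$ and $(a,b)\mapsto(x,w)$. These maps commute with multiplication by $\eps$, and their bi-Lipschitz constants are bounded independently of $\eps$.

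We take $(x,y)$ as coordinates and define $\psi$ by $w=\psi(x,y)$. Then $\Psi$ is a homeomorphism, and $|\Delta y|\leq C(|\Delta x|+|\Delta w|)$ for a constant $C\geq2$ independent of $\eps$. This proves property (3) of Proposition~\ref{prop:Subtraction}. Property (4) follows from~\eqref{eq:Values} and $d_2=1$.

\begin{lemma}\label{lem:Paths}
For a constant $C_1$ independent of $\eps$, there are $C_1$-regular paths $\Gamma_1^\lambda,\Gamma_2^\lambda,\Gamma_3^\lambda$ with $\Gamma_i^1=G$ and
\begin{align*}
\Gamma_1^0(a)\zeta&=\big((x-yd_1)\zeta\big)d_1,\\
\Gamma_2^0(a)\zeta&=(y-xd_1^{-1})\zeta,\\
\Gamma_3^0(a)\zeta&=\big((x-wd_3)\zeta\big)d_3.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eq:Differences}, the right-hand sides have the form $(((G(a)u)e)\zeta)e'$, where $(u,e,e')$ is respectively
\[ (z_2-z_1,\,1,\,d_1),\qquad(z_1-z_2,\,d_1^{-1},\,1),\qquad(z_2-z_3,\,1,\,d_3). \]
In particular, they do not depend on $b$. We concatenate three paths. First, deform $G(a)$ to $L_a$ inside this expression, using Proposition~\ref{prop:Nested}. Next, move $u,e,e'$ to $1$ along fixed smooth paths in $\A\setminus\{0\}$, arriving at $a\zeta$. Finally, follow $G^\lambda(a)\zeta$ from $\lambda=0$ to $\lambda=1$. Since the norm is multiplicative, each piece is regular, with a constant depending only on $C_0$ and on the paths chosen for $u,e,e'$.
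\end{proof}

\begin{construction}\label{constr:Lines}
Fix $\delta_0>0$ so that the balls $B(z_i,\delta_0)$ are disjoint. Put $\nu=1/(2C_1^2)$ and $\delta_1=\delta_0e^{-1/\nu}$. Let $\theta\colon[0,\infty)\to[0,1]$ be $0$ on $[0,\delta_1]$, equal to $\nu\log(r/\delta_1)$ on $[\delta_1,\delta_0]$, and $1$ on $[\delta_0,\infty)$. Define
\[ g(a,z)=
\begin{cases}
G(a)z_i+\Gamma_i^{\theta(|\zeta|)}(a)\zeta & \text{if } z=z_i+\zeta\text{ with }|\zeta|\leq\delta_0,\\
G(a)z & \text{otherwise.}
\end{cases} \]
This map is continuous. Set $\pi_z(a,b)=b+g(a,z)$ for $z\in\A$, and $\pi_\infty(a,b)=a$.
\end{construction}

\begin{lemma}\label{lem:Direction}
For $p\neq q$, there is exactly one $z\in\hA$ with $\pi_z(p)=\pi_z(q)$. This element $Z(p,q)$ depends continuously on $(p,q)$.
\end{lemma}

\begin{proof}
Write $p=(a,b)$ and $q=(a',b')$ in the original coordinates. If $a=a'$, then $z=\infty$ is the only solution. If $a\neq a'$, it suffices to show that $h(z)=g(a,z)-g(a',z)$ is a bijection of $\A$.

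Fix $i$, put $D^\lambda=\Gamma_i^\lambda(a)-\Gamma_i^\lambda(a')$, and define $h_i(\zeta)=D^{\theta(|\zeta|)}\zeta$ for all $\zeta\in\A$. For $0<r'\leq r$, we have $(\theta(r)-\theta(r'))r'\leq\nu r'\log(r/r')\leq\nu(r-r')$. So for $|\zeta'|\leq|\zeta|$,
\begin{align*}
|h_i(\zeta)-h_i(\zeta')|
&\geq|D^{\theta(|\zeta|)}(\zeta-\zeta')|-\|D^{\theta(|\zeta|)}-D^{\theta(|\zeta'|)}\|\,|\zeta'|\\
&\geq(C_1^{-1}-C_1\nu)\,|a-a'|\,|\zeta-\zeta'|.
\end{align*}
The constant $C_1^{-1}-C_1\nu$ is positive, so $h_i$ is a homeomorphism of $\A$. Outside $B(0,\delta_0)$, it agrees with the linear isomorphism $D=G(a)-G(a')$. It follows that $h$ maps each ball $B(z_i,\delta_0)$ bijectively onto its image under $D$. Since $h=D$ outside these balls, $h$ is bijective.

For continuity, suppose that $(p_k,q_k)\to(p,q)$ and $Z(p_k,q_k)\to z$ in the compact space $\hA$. We must show that $z=Z(p,q)$. If $z\neq\infty$, this follows from the continuity of $g$. Suppose that $z=\infty$. For large $k$, the pair $(p_k,q_k)$ satisfies either $\Delta a=0$ or $|\Delta b|\geq C_0^{-1}|\Delta a|\,|Z(p_k,q_k)|$. In the limit we get $a=a'$, as required.
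\end{proof}

\subsection{The slopes}\label{sub:Labels}
It remains to reparametrize the sphere of directions.
\medbreak

\begin{proof}[Proof of Proposition~\ref{prop:Subtraction}]
Properties (3) and (4) have already been established. For $|\zeta|\leq\delta_1$, Construction~\ref{constr:Lines} gives
\begin{align*}
\pi_{z_1+\zeta}&=\big(y+(x-yd_1)\zeta\big)d_1,\\
\pi_{z_2+\zeta}&=x+(y-xd_1^{-1})\zeta,\\
\pi_{z_3+\zeta}&=\big(w+(x-wd_3)\zeta\big)d_3.
\end{align*}
Multiplying a function on the right by a nonzero constant does not change its level sets. Let $\zeta\neq0$ be small. Multiplying the first function by $d_1^{-1}$ and then by $\zeta^{-1}$ produces $x-y(d_1-\zeta^{-1})$. A further multiplication by $-(d_1-\zeta^{-1})^{-1}$ produces $y-x(d_1-\zeta^{-1})^{-1}$. Treating the third function in the same way, and multiplying the second by $\zeta^{-1}$, we see that the three functions have the same level sets as
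\[ y-x(d_1-\zeta^{-1})^{-1},\qquad y-x(d_1^{-1}-\zeta^{-1}),\qquad w-x(d_3-\zeta^{-1})^{-1}. \]
For $\zeta=0$, they have the same level sets as $y$, $x$ and $w$.

Consider the three maps
\begin{align*}
\mu_1(z_1+\zeta)&=(d_1-\zeta^{-1})^{-1},\\
\mu_2(z_2+\zeta)&=d_1^{-1}-\zeta^{-1},\\
\mu_3(z_3+\zeta)&=1+(d_3-\zeta^{-1})^{-1}.
\end{align*}
Each is a composition of translations and of the map $\zeta\mapsto-\zeta^{-1}$, possibly together with $\zeta\mapsto-\zeta$. Since $\ell$ is even, all of these are orientation-preserving diffeomorphisms of $\hA$. The points $\mu_i(z_i)$ are $0$, $\infty$ and $1$. By the disc theorem~\cite[Chapter 8, Section 3]{Hirsch}, two orientation-preserving embeddings of a finite disjoint union of $\ell$-discs into $\hA$ differ by a diffeomorphism of $\hA$. So there is a diffeomorphism $\mu$ of $\hA$ that agrees with $\mu_i$ near $z_i$ for each $i$. We choose it independently of $\eps$.

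Set $S_1=\mu\circ Z$, in the coordinates $(x,y)$. It is continuous by Lemma~\ref{lem:Direction}. Its lines of slope $\mu(z)$ are the level sets of $\pi_z$, which gives (S1). Condition (S2) holds because $\pi_{z_2}=x$, and (S3) holds because $\pi_z(\eps p)=\eps\pi_z(p)$. The computation above proves (1) and (2) for all sufficiently large $R$. As $\mu$ and $\delta_1$ do not depend on $\eps$, we can choose $R\geq2C$ independently of $\eps$.
\end{proof}

\section{Realizing all slopes}\label{sec:Proof}

We now fix $\eps<\min\{\rho/R_0,1/R^2\}$, together with $S_1$ and $\Psi$ as in Proposition~\ref{prop:Subtraction}. Note that $R\geq4$. Section~\ref{sub:Recursion} defines a map $S$ by a recursion on the digits of the slope. Section~\ref{sub:Transitivity} shows that $S$ is a slope function, and Section~\ref{sub:End} completes the proof of Theorem~\ref{thm:Ternary}.

\subsection{The recursion}\label{sub:Recursion}
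We first repeat $S_1$ at every scale of slopes. The lines of slope close to $\eps^n$ are then classical in suitable coordinates, so the same modification can be applied to them again.
\medbreak
For $n\in\Z$, set
\[ A_n=\{s\in\A : R\eps^{n+1}<|s|\leq R\eps^n\},\qquad B_n=B(\eps^n,R\eps^{n+1}). \]
The annuli $A_n$ partition $\A\setminus\{0\}$. Since $R\eps<1/R\leq1/4$, the ball $B_n$ lies in the interior of $A_n$.

\begin{definition}\label{def:Adapted}
A continuous map $F\colon\Conf\to\hA$ is \emph{adapted} if $F\in A_n$ wherever $S_0\in A_n$, and $F=S_0$ wherever $|S_0|$ is $0$, $\infty$ or one of the numbers $R\eps^n$.
\end{definition}

These conditions on the values of $F$ imply $\eps|S_0|\leq|F|\leq\eps^{-1}|S_0|$. In particular, they force continuity at the pairs where $S_0\in\{0,\infty\}$.

Let $M_n(x,y)=(x,\eps^{-n}y)$; this map multiplies classical slopes by $\eps^{-n}$. Define
\[ S'(p,q)=
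\begin{cases}
\eps^nS_1(M_np,M_nq) & \text{if } S_0(p,q)\in A_n,\\
S_0(p,q) & \text{if } S_0(p,q)\in\{0,\infty\}.
\end{cases} \]
By Proposition~\ref{prop:Subtraction}(1), the values of $S_0$ and $S_1$ coincide as soon as one of them has norm at most $1/R$ or at least $R$. Hence $S_1\in A_0$ exactly where $S_0\in A_0$, and the formula for $S'$ gives $S_0$ on both boundary spheres of $A_n$. Thus $S'$ is adapted. For $s\in A_n$, we have $S'(p,q)=s$ if and only if $S_1(M_np,M_nq)=\eps^{-n}s$. Therefore $S'$ is a slope function.

Set $\Psi_n=M_n^{-1}\Psi M_n$. The homogeneity of $\psi$ gives
\begin{equation}\label{eq:PsiN}
\Psi_n(x,y)=(x,\psi(\eps^nx,y)).
\end{equation}
For $|\sigma|\leq R\eps^{n+1}$, Proposition~\ref{prop:Subtraction}(2) shows that
\begin{equation}\label{eq:Chart}
S'(p,q)=\eps^n+\sigma\quad\Longleftrightarrow\quad S_0(\Psi_np,\Psi_nq)=\sigma.
\end{equation}

\begin{lemma}\label{lem:Recursion}
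There is an adapted map $S$ satisfying \emph{(S3)} and the following properties:
\begin{enumerate}
\item if $s\in\hA$ lies in none of the balls $B_n$, then $S(p,q)=s$ if and only if $S'(p,q)=s$;
\item for each $n$, the three conditions
\[ S(p,q)\in B_n,\quad|S_0(\Psi_np,\Psi_nq)|\leq R\eps^{n+1},\quad|S(\Psi_np,\Psi_nq)|\leq R\eps^{n+1} \]
are equivalent, and they imply $S(p,q)=\eps^n+S(\Psi_np,\Psi_nq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an adapted map $F$, define
\[ (\Phi F)(p,q)=
\begin{cases}
\eps^n+F(\Psi_np,\Psi_nq) & \text{if } S'(p,q)\in B_n,\\
S'(p,q) & \text{if } S'(p,q)\notin\bigcup_nB_n.
\end{cases} \]
Since $F$ is adapted, \eqref{eq:Chart} shows that $\Phi F\in B_n$ wherever $S'\in B_n$, and that $\Phi F=S'$ wherever $S'\in\partial B_n$. Hence $\Phi F$ is continuous and adapted.

Let $F_k=\Phi^kS'$. We claim that $|F_{k+1}-F_k|\leq2R\eps^{n+k}$ wherever $S_0\in A_n$. For $k=0$, this holds because both values lie in $A_n$. In the inductive step, we only need to consider pairs with $S'(p,q)\in B_n$. For these, $S_0(\Psi_np,\Psi_nq)$ is zero or lies in some $A_m$ with $m\geq n+1$, and the claim follows from the definition of $\Phi$.

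So the $F_k$ converge to a map $S$, locally uniformly where $S_0\notin\{0,\infty\}$. Like all the $F_k$, the limit takes values in $B_n$ wherever $S'$ does, and equals $S'$ elsewhere. Hence $S$ is adapted and $\Phi S=S$. Properties (1) and (2) follow from this and~\eqref{eq:Chart}. Condition (S3) is preserved by $\Phi$, because each $\Psi_n$ commutes with multiplication by $\eps$.
\end{proof}

\subsection{Transitivity}\label{sub:Transitivity}
The remaining axiom is (S1). It requires an argument for those slopes at which the recursion does not terminate.
\medbreak

\begin{proposition}\label{prop:IsSlope}
The map $S$ is a slope function.
\end{proposition}

\begin{proof}
Condition (S2) holds because $S$ is adapted. To prove (S1), fix $s\in\hA$ and set $s_0=s$. As long as $s_{k-1}$ lies in one of the balls, say in $B_{n_k}$, define
\[ s_k=s_{k-1}-\eps^{n_k},\qquad\Theta_k=\Psi_{n_k}\circ\dots\circ\Psi_{n_1}, \]
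and let $\Theta_0$ be the identity. Since $|s_k|\leq R\eps^{n_k+1}$, the integers $n_k$ are strictly increasing. By Lemma~\ref{lem:Recursion}(2), we have $S(p,q)=s$ if and only if $S(\Theta_kp,\Theta_kq)=s_k$.

Suppose that the process stops at $s_k$. By Lemma~\ref{lem:Recursion}(1), the relation in (S1) is then the pullback under $\Theta_k$ of the corresponding relation for $S'$ and $s_k$. It is thus an equivalence relation.

Suppose now that the process does not stop, so that $s=\sum_k\eps^{n_k}$. For $p\neq q$, let $u=|\Delta x|$, and let $v_k$ be the distance between the second coordinates of $\Theta_kp$ and $\Theta_kq$. Recall that $\Theta_k$ preserves first coordinates.

\begin{claim}
We have $S(p,q)=s$ if and only if $v_k=O(\eps^k)$ as $k\to\infty$.
\end{claim}
By Lemma~\ref{lem:Recursion}(2), the equality $S(p,q)=s$ implies
\begin{equation}\label{eq:Stay}
v_k\leq R\eps^{n_k+1}u\qquad\text{for all } k\geq1.
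\end{equation}
Conversely, \eqref{eq:Stay} and the same lemma give $|S(p,q)-\sum_{j\leq k}\eps^{n_j}|\leq R\eps^{n_k+1}$ for all $k$, so that $S(p,q)=s$. As $n_k\geq n_1+k-1$, condition~\eqref{eq:Stay} implies $v_k=O(\eps^k)$.

Assume that~\eqref{eq:Stay} fails, so that $v_k>R\eps^{n_k+1}u$ for some $k$. Using~\eqref{eq:PsiN}, Proposition~\ref{prop:Subtraction}(3) and $R\geq2C$, we obtain
\[ v_{k+1}\geq\frac{v_k}{C}-\eps^{n_{k+1}}u\geq\Big(\frac1C-\frac1R\Big)v_k\geq\frac{v_k}{R}>\eps^{n_k+1}u\geq R\eps^{n_{k+1}+1}u. \]
So the inequality fails at $k+1$ as well. By induction, $v_j\geq R^{k-j}v_k>0$ for all $j\geq k$. Since $\eps<1/R$, this sequence is not $O(\eps^j)$. The claim is proved.

The condition $v_k=O(\eps^k)$ is symmetric in $p$ and $q$, and it is transitive by the triangle inequality. Hence (S1) holds for $s$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:End}
We check that the recursion computes the digits of slopes in $K^2$.
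\medbreak

\begin{proof}[Proof of Theorem~\ref{thm:Ternary}]
The slope function $S$ is adapted, so it satisfies~\eqref{eq:Comparable}. By Proposition~\ref{prop:Criterion}, it suffices to show that $S(\iota P,\iota Q)=\iota(\kappa)$ for distinct points $P,Q$ on a line of $K^2$ of slope $\kappa\in K$. If $\kappa=0$, then $S_0(\iota P,\iota Q)=0$ and the equality holds.

Suppose that $\kappa\neq0$ has valuation $n$. Let $P',Q'$ be the images of $P,Q$ under the shear $(\xi,\eta)\mapsto(\xi,\eta-\varpi^n\xi)$. By~\eqref{eq:PsiN} and Proposition~\ref{prop:Subtraction}(4), we have $\Psi_n(\iota P)=\iota P'$ and $\Psi_n(\iota Q)=\iota Q'$. The line through $P'$ and $Q'$ has slope $\kappa'=\kappa-\varpi^n$. This is $\kappa$ with its leading digit removed, so $\kappa'\in\varpi^{n+1}\cO$ and $\iota(\kappa)=\eps^n+\iota(\kappa')$. From~\eqref{eq:Iota}, we get
\[ |S_0(\iota P',\iota Q')|\leq4\eps^{n+1}\leq R\eps^{n+1}. \]
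Lemma~\ref{lem:Recursion}(2) now yields
\[ S(\iota P,\iota Q)-\iota(\kappa)=S(\iota P',\iota Q')-\iota(\kappa'), \]
and both terms on the right have norm at most $R\eps^{n+1}$.

We repeat this step. Either we reach the slope $0$, or the valuations tend to infinity and the right-hand side tends to $0$. In both cases $S(\iota P,\iota Q)=\iota(\kappa)$. This proves Theorem~\ref{thm:Ternary}, and with it Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
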